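\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Artin groups of maximal action dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Artin group which satisfies the $K(\pi,1)$-Conjecture and whose nerve $L$ has dimension $n\ge1$ has action dimension at most $2n+2$. We determine when equality holds. For $n\ne2$ it holds exactly when $H_n(L;\Z/2)\ne0$. For $n=2$ it holds exactly when $H^2(L;\Z)\ne0$. Thus odd torsion in the top cohomology of the nerve forces the maximal value in dimension two, and in no other dimension. The two-dimensional result is new even for right-angled Artin groups.
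\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The \emph{action dimension} $\actdim(G)$ of a discrete group $G$, introduced by Bestvina, Kapovich and Kleiner \cite{BKK}, is the least dimension of a contractible manifold on which $G$ acts properly. A finite $d$-complex is homotopy equivalent to a $2d$-manifold, so a group with a finite $d$-dimensional classifying space has action dimension at most $2d$. In this paper we decide which Artin groups attain this bound.

Let $(W,S)$ be a Coxeter system with $S$ finite. Its \emph{nerve} $L$ is the simplicial complex whose simplices are the nonempty subsets $\sigma\subset S$ which generate finite subgroups $W_\sigma$. We write $n=\dim L$ and denote the associated Artin group by $A_L$. It is the fundamental group of an orbit space $X_L$, recalled in Section \ref{section:handlebodies}, which is homotopy equivalent to the $(n+1)$-dimensional Salvetti complex. The $K(\pi,1)$-Conjecture asserts that $X_L$ is aspherical. When it holds, $\actdim(A_L)\le 2n+2$.

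For right-angled Artin groups, Avramidi, Davis, Okun and Schreve \cite{ADOS} proved that $\actdim(A_L)=2n+2$ if $H_n(L;\Z/2)\ne0$, and that $\actdim(A_L)\le2n+1$ if $H_n(L;\Z/2)=0$ and $n\neq2$. They left the case $n=2$ open. Davis and Huang \cite{DH} extended the lower bound to all Artin groups. Le \cite{Le} proved the upper bound $2n+1$ for Artin groups satisfying the $K(\pi,1)$-Conjecture under the stronger assumption $H^n(L;\Z)=0$, together with a condition on $\pi_1(L)$ when $n=2$. Davis, Le and Schreve \cite{DLS} put Le's construction in a general setting and conjectured that the upper bound of \cite{ADOS} extends to general Artin groups. Our main result proves this conjecture and settles the case $n=2$, where the answer is different.

\begin{theorem}\label{theorem:main}
Let $A_L$ be an Artin group whose nerve has dimension $n\ge1$. Consider the condition
\begin{equation}\tag{$*$}
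H_n(L;\Z/2)=0\ \text{ if } n\ne2,\qquad H^2(L;\Z)=0\ \text{ if } n=2.
\end{equation}
\begin{enumerate}
\item If $(*)$ holds, then $X_L$ is homotopy equivalent to a compact $(2n+1)$-manifold.
\item If $(*)$ fails, then $\actdim(A_L)\ge2n+2$.
\end{enumerate}
Hence, if $A_L$ satisfies the $K(\pi,1)$-Conjecture, then $\actdim(A_L)\le2n+1$ when $(*)$ holds and $\actdim(A_L)=2n+2$ otherwise.
\end{theorem}

The $K(\pi,1)$-Conjecture is known when $L$ is a flag complex \cite{CD1}, and a recent preprint of OpenAI \cite{OpenAI} gives a proof for all Artin groups. Granting that result, the last sentence of Theorem \ref{theorem:main} holds for every Artin group. Statements (1) and (2) do not use the conjecture.

When $H_n(L;\Z/2)\ne0$, statement (2) is the theorem of Davis and Huang. The new case is that $n=2$ and $H^2(L;\Z)$ is a nontrivial group of odd order. It follows from a more general result.

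\begin{theorem}\label{theorem:lower}
Let $L$ be a finite $2$-dimensional flag complex with $H^2(L;\Z)\ne0$. Suppose that a group $G$ contains elements $h_s$, one for each vertex $s$ of $L$, such that $h_s$ and $h_t$ commute whenever $s$ and $t$ are adjacent, and such that the images of the $h_s$ in $H_1(G;\R)$ are linearly independent. Then $\actdim(G)\ge6$.
\end{theorem}

\begin{corollary}\label{cor:flag}
If the nerve $L$ is a $2$-dimensional flag complex, then $\actdim(A_L)=6$ if and only if $H^2(L;\Z)\ne0$. Otherwise $\actdim(A_L)\le5$.
\end{corollary}

For example, if $L$ is a flag triangulation of $S^{n-1}\cup_3D^n$, then $\actdim(A_L)$ equals $2n+2$ for $n=2$ and is at most $2n+1$ for $n\ge3$.

The \emph{octahedralization} $OL$ is obtained from $L$ by doubling every vertex. Avramidi, Okun and Schreve \cite{AOS} asked whether $OL$ embeds in $S^4$ for some flag triangulation $L$ of $S^1\cup_pD^2$, with $p$ an odd prime. This would give a $5$-dimensional counterexample to the $\F_p$-Singer Conjecture. Avramidi and Nguyen-Phan \cite{AN} showed that there is no PL embedding when the triangulation is fine enough. We remove that restriction and allow any $2$-complex with nontrivial top cohomology.

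\begin{corollary}\label{cor:OL}
If $L$ is a finite $2$-dimensional flag complex with $H^2(L;\Z)\ne0$, then $OL$ does not PL embed in $S^4$.
\end{corollary}

\medskip
For the upper bound we write $X_L$ as the mapping cone of a map from $L$ to a $(2n+1)$-manifold $P$. This manifold plays the role of the one glued from spherical pieces in \cite{Le,DLS}, but we construct it differently in order to control its tangent bundle. For $n\ge3$, the obstruction to thickening the cone is a class of Wall quadratic forms. It is killed by $2$ and by the order of $H^n(L;\Z)$. The same comparison of orders is made in \cite{ADOS} for the van Kampen obstruction of $OL$. For $n=2$ we use Kervaire's theorem on homology $4$-spheres in place of the Whitney trick.

For the lower bound we place many $3$-cycles in a contractible $5$-manifold so that they cross a single triangle of a copy of $L$, with odd linking numbers. A mod $p$ cycle in $L$ forces these numbers to be divisible by $p$. Passing to suitable $p$-fold covers then shows that they cannot have a largest power of $p$ as a factor, which is absurd. The idea of setting a $p$-th root against odd linking numbers comes from \cite{AN}, which builds on the use of Stallings' theorem by Freedman, Krushkal and Teichner \cite{FKT}. Our additions are the configuration of cycles, which requires no subdivision of $L$, and an argument which applies to proper actions.

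Section \ref{section:handlebodies} deals with equivariant handlebodies and produces $P$. Section \ref{section:construction} constructs the manifold of Theorem \ref{theorem:main}(1). In Section \ref{section:obstruction} we prove Theorem \ref{theorem:lower} and deduce the remaining statements.

\section{Equivariant handlebodies}\label{section:handlebodies}

\subsection{The orbit space}
Let $V$ be the dual of the geometric representation of $W$, with coordinates $(y_s)_{s\in S}$ in which the fundamental chamber is $\{y\ge0\}$. The group $W$ acts properly on the interior $T$ of the Tits cone. A strict fundamental domain consists of the points $y\ge0$ whose zero set $\sigma=\{s: y_s=0\}$ is empty or a simplex of $L$, and the stabilizer of such a point is $W_\sigma$. For a $W$-space $Z$, let $Z^\reg$ be the set of points with trivial stabilizer. Put
\[
\Omega=V+iT,\qquad X_L=\Omega^\reg/W.
\]
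Then $\pi_1(X_L)=A_L$ \cite{vanderLek}, and $X_L$ is homotopy equivalent to the Salvetti complex \cite{CD2}.

Write $|\sigma|$ for the number of vertices of $\sigma$. Every stabilizer in $\Omega$ is conjugate to some $W_\sigma$. It acts on the tangent space by the sum of a trivial representation and its complexified reflection representation, which has real dimension $2|\sigma|$. Let $B_\sigma$ be the unit ball of the latter. The space $B_\sigma^\reg/W_\sigma$ is homotopy equivalent to the Salvetti complex of $W_\sigma$, which has dimension $|\sigma|$.

By Chevalley's theorem $\Omega/W$ is a complex manifold. It is contractible, since it deformation retracts to the convex fundamental domain of $T$. Hence its open subset $X_L$ is parallelizable.

\subsection{Splitting a handlebody}
Corners are rounded throughout.

\begin{dfn}
A \emph{$W$-handlebody} of dimension $m$ is a smooth $W$-manifold built from the empty set by finitely many equivariant attachments of handles
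\[
W\times_{W_\sigma}\bigl(D^j\times D^{m-2|\sigma|-j}\times B_\sigma\bigr)
\]
along the part lying over $\partial D^j$. Here $\sigma$ may be empty, and $W_\sigma$ acts on the last factor only. We call $(\sigma,j)$ the \emph{type} of the handle.
\end{dfn}

A $W$-handlebody $Z$ has an invariant gradient-like vector field which points outward on $\partial Z$. The \emph{core} of $Z$ is the set of points which never flow to the boundary. It is the union of the stable manifolds of the centers of the handles. The flow preserves stabilizers, so a handle of type $(\sigma,j)$ contributes $j$-manifolds whose points have stabilizers conjugate to $W_\sigma$. The flow also gives an equivariant diffeomorphism
\begin{equation}\label{eq:collar}
Z-\mathrm{core}\;\cong\;\partial Z\times(-\infty,0].
\end{equation}

The next lemma is an equivariant form of the desuspension of thickenings in \cite{Wall1}. For trivial $W$ it is a statement about ordinary handlebodies.

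\begin{lemma}\label{lemma:split}
Let $Z$ be a $W$-handlebody of dimension $m$, all of whose handles satisfy $2(j+|\sigma|)<m$. Then $Z\cong Z_0\times[-1,1]$ equivariantly, where $Z_0$ is a $W$-handlebody of dimension $m-1$ with handles of the same types.
\end{lemma}

\begin{proof}
By induction we may assume that $Z$ is obtained from $Z_0\times[-1,1]$ by attaching one handle, of type $(\sigma,j)$. The case $j=0$ is clear. Put $d=m-2|\sigma|$, so that $2j<d$.

The attaching sphere is an embedded $(j-1)$-sphere in the stratum of $\partial(Z_0\times[-1,1])/W$ with stabilizers conjugate to $W_\sigma$. Isotopies of the sphere in this stratum are induced by equivariant ambient isotopies. The stratum has dimension $d-1$, and the two copies of the core of $Z_0$ meet it in submanifolds of dimension at most $(d-1)/2$. Since $j-1<(d-1)/2$, general position moves the sphere off them. By \eqref{eq:collar} it now lies in $(\partial Z_0/W)\times\R$. The corresponding stratum of $\partial Z_0/W$ has dimension $d-2>2(j-1)$. So, after a small isotopy, the sphere projects to an embedded sphere there, and we can slide it into $(\partial Z_0/W)\times 0$.

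The attaching map frames the $W_\sigma$-fixed part of the normal bundle of the sphere, which has rank $d-j$. In this framing the $\R$-direction is a map $S^{j-1}\to S^{d-j-1}$. It is null-homotopic because $j<d-j$, so we may assume that it is the last vector of the framing. By uniqueness of invariant tubular neighborhoods, the attaching map is then isotopic to the product of an interval with an attaching map for a handle of type $(\sigma,j)$ on $Z_0$.
\end{proof}

\subsection{The orbit space as a mapping cone}

\begin{proposition}\label{prop:P}
There are a stably parallelizable smooth $(2n+1)$-manifold $P$ and a map $\ell:L\to P$ with the following properties.
\begin{enumerate}
\item The mapping cone of $\ell$ is homotopy equivalent to $X_L$.
\item $P$ is homotopy equivalent to a finite complex of dimension at most $n+1$.
\item $P$ is the interior of a compact PL manifold.
\end{enumerate}
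\end{proposition}

\begin{proof}
Let $K_L$ be the Davis chamber, that is, the set of $y\in[0,1]^S$ for which $\{s:y_s<1\}$ is empty or a simplex of $L$. It is the cone on the barycentric subdivision of $L$. Its vertices are the indicator vectors of the sets $S-\sigma$, and its simplices correspond to chains $\sigma_0<\dots<\sigma_j$, where $\sigma_0$ may be empty. The interior points of such a simplex have stabilizer $W_{\sigma_0}$, and $j+|\sigma_0|\le n+1$.

Regard $K_L$ as a subset of $iT\subset\Omega$, and put $\Sigma=WK_L$. Take invariant tubular neighborhoods of the open simplices of $\Sigma$, with radii decreasing rapidly with the dimension. Their union is a regular neighborhood $Z$ of $\Sigma$ in $\Omega$. It is a $W$-handlebody of dimension $2|S|\ge 2n+2$, with one handle of type $(\sigma_0,j)$ for each simplex of $K_L$.

For $y$ in the fundamental domain of $T$, let $\lambda\ge1$ be least such that the point $(\min(\lambda y_s,1))_{s\in S}$ lies in $K_L$. This point depends continuously on $y$, and moving $y$ linearly to it does not change the zero set. Combine this motion with a rescaling of real parts. We obtain an equivariant deformation of $\Omega$ into an arbitrarily small neighborhood of $\Sigma$ which fixes $\Sigma$ and changes no stabilizer. Hence $Z^\reg/W\simeq X_L$.

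Let $Z'\subset Z$ consist of the handles with $\sigma_0\ne\emptyset$. It is a regular neighborhood of the orbit of the base of the cone $K_L$. The rest of $Z$ is a thickening of the free orbit of the closure of $K_L-Z'$, which is a cone on a copy of $L$ in $\partial Z'$. So $X_L$ is homotopy equivalent to the mapping cone of a map $L\to (Z')^\reg/W$. Moreover, $(Z')^\reg/W$ is built by attaching spaces $D^j\times B_\sigma^\reg/W_\sigma$ along $\partial D^j\times B_\sigma^\reg/W_\sigma$, up to homotopy. It is therefore homotopy equivalent to a finite complex of dimension at most $n+1$.

Repeated use of Lemma \ref{lemma:split} gives $Z'\cong Z_0\times D^k$ with $\dim Z_0=2n+2$. Define
\[
P=(\partial Z_0)^\reg/W.
\]
No point of the core of $Z_0$ has trivial stabilizer. So \eqref{eq:collar} gives
\[
(Z')^\reg/W\cong P\times(-\infty,0]\times D^k .
\]
This proves (1) and (2). It also shows that $P$ is stably parallelizable, because the left side has codimension $0$ in $X_L$. For (3), triangulate $\partial Z_0$ equivariantly and remove an open regular neighborhood of the singular set from the compact polyhedron $\partial Z_0/W$.
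\end{proof}

\section{Construction of the manifold}\label{section:construction}

\subsection{The case $n\ge3$}
We use the following facts from \cite[Chapters 1 and 5]{Wall2}. Let $N'$ be a connected stably framed $2n$-manifold with fundamental group $\pi$, where $n\ge3$. Each element of $\pi_n(N')$ determines a regular homotopy class of immersions $S^n\times D^n\to N'$, namely the one for which the induced stable framing extends over $D^{n+1}\times D^n$. Intersections and self-intersections of these immersions define a $(-1)^n$-quadratic form $(\lambda,\mu)$ over $\Z\pi$. Elements on which $\lambda$ and $\mu$ vanish are represented by disjoint framed embeddings. If $N'$ lies in the boundary of a stably framed manifold $E$, with the same fundamental group and the induced framing, then $\lambda$ and $\mu$ vanish on the kernel of $\pi_n(N')\to\pi_n(E)$. Indeed, such spheres bound framed immersed disks, whose double arcs cancel the double points in pairs.

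\begin{proposition}\label{prop:thicken}
Let $n\ge3$. Let $(X,X_0)$ be a finite simplicial pair, with $X$ connected of dimension at most $n+1$ and $\pi=\pi_1(X)$. Suppose that $X_0$ is homotopy equivalent to a stably parallelizable smooth $(2n+1)$-manifold $P$, and that $H^{n+1}(X,X_0;\Z\pi)$ is annihilated by an odd integer $\kappa$. Then $X$ is homotopy equivalent to a compact $(2n+1)$-manifold.
\end{proposition}

\begin{proof}
Fix a stable framing of $P$. Embed the $n$-skeleton of $X_0$ in $P$ by general position, and let $N_P$ be a neighborhood of it with one handle for each simplex. Attach handles to $N_P$ for the other simplices of $X$ of dimension at most $n$. In this range the attaching spheres can be embedded in the boundary and framed so that the stable framing extends. The result is a stably framed $(2n+1)$-manifold $N$ which is homotopy equivalent to the $n$-skeleton of $X$.

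Turning the handles upside down shows that $\pi_1(\partial N)=\pi$, that $\pi_n(\partial N)\to\pi_n(N)$ is onto, and that its kernel is generated by the belt spheres of the $n$-handles. Let $C_*$ be the simplicial chain complex of the universal cover of $X$, and put $F=C_{n+1}$. The attaching maps of the $(n+1)$-simplices give a homomorphism $F\to\pi_n(N)$. For a lift $s:F\to\pi_n(\partial N)$, let $q(s)$ be the pullback of $(\lambda,\mu)$ to $F$. It suffices to find $s$ with $q(s)=0$, since we can then attach $(n+1)$-handles along disjoint framed spheres.

As $F$ is free, its group $Q$ of quadratic forms is the group of sesquilinear forms on $F$ modulo those of the form $b-(-1)^nb^*$. Two lifts differ by a homomorphism into the span of the belt spheres. The forms $\lambda$ and $\mu$ vanish on that span. The intersection number of $s(x)$ with the belt sphere of an $n$-simplex is, up to sign, the coefficient of that simplex in $\partial x$. Therefore the forms $q(s)$ make up exactly one coset $o$ of the subgroup
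\[
Q'=\{[(x,x')\mapsto\beta(x,\partial x')]\ :\ \beta:F\times C_n\to\Z\pi\text{ sesquilinear}\}\subset Q.
\]
The two claims below show that $o=0$ in $Q/Q'$.

\begin{claim}
$2o=0$.
\end{claim}
By Lemma \ref{lemma:split}, $N\cong N_0\times[-1,1]$. Choose the base point in $\partial N_0\times 0$. The reflection $\rho$ of the interval is homotopic to the identity of $N$, so $\rho_*s$ is a lift whenever $s$ is. It changes the stable framing by a constant reflection, and hence preserves the preferred classes of immersed spheres. It reverses the orientation of $\partial N$. So $q(\rho_*s)=-q(s)$, which proves the claim.

\begin{claim}
$\kappa o=0$.
\end{claim}
Let $F_0\subset F$ be spanned by the simplices of $X_0$, and let $E=P-\Int N_P$. We work in one component of $P$ at a time. The spaces $\partial N_P$, $N_P$, $E$ and $P$ have the same fundamental group, and the map $\pi_{n+1}(N_P,\partial N_P)\to\pi_{n+1}(P,E)$ is onto, as both groups are generated by the cocores of the $n$-handles. The attaching map of an $(n+1)$-simplex of $X_0$ is null-homotopic in $P$. After correction by belt spheres, its lift to $\partial N_P$ is thus null-homotopic in $E$. So $\lambda$ and $\mu$ vanish on these lifts. By general position they miss the attaching regions of the other handles of $N$. Hence there is a lift $s$ such that $q(s)$ vanishes on $F_0$.

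Order the basis of $F$ so that the basis of $F_0$ comes first, and represent $q(s)$ by an upper triangular sesquilinear form $b$. Then $b(x,x')=0$ for all $x'\in F_0$. For each basis element $x$, the functional $b(x,\cdot)$ is thus an $(n+1)$-cocycle of $(X,X_0)$ with coefficients in $\Z\pi$. By hypothesis $\kappa\, b(x,\cdot)=\beta(x,\partial\,\cdot)$ for some cochain $\beta(x,\cdot)$. So $\kappa\,q(s)\in Q'$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}(1) for $n\ge3$]
By Proposition \ref{prop:P}, $X_L$ is homotopy equivalent to a finite complex $X=X_0\cup_\ell\Cone(L)$ of dimension at most $n+1$ with $X_0\simeq P$. By excision,
\[
H^{n+1}(X,X_0;\Z\pi)\cong H^n(L;\Z)\otimes\Z\pi .
\]
Condition $(*)$ says that $H^n(L;\Z)$ is finite of odd order. So Proposition \ref{prop:thicken} applies.
\end{proof}

\subsection{The case $n\le2$}
Here we work with PL manifolds. We use Kervaire's theorem that every smooth, or equivalently PL, homology $4$-sphere bounds a compact contractible $5$-manifold \cite{Kervaire}.

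\begin{proof}[Proof of Theorem \ref{theorem:main}(1) for $n\le2$]
Condition $(*)$ implies that $H_n(L;\Z)=0$ and that $H_1(L;\Z)$ is free. Join the components of $L$ by a tree of edges and, if $n=2$, attach $2$-cells along a basis of $H_1(L;\Z)$. This embeds $L$ in an acyclic $n$-complex $C$.

Replace $P$ by a compact manifold with interior $P$. Each component has nonempty boundary, by Proposition \ref{prop:P}(2). Attach $1$-handles orientably for the new edges of $C$. If $n=1$, then $C$ is a tree, and the resulting manifold is homotopy equivalent to $P\cup_\ell C\simeq X_L$.

If $n=2$, we have so far a connected orientable $5$-manifold with the homotopy type of a $3$-complex. By Poincar\'e duality its universal cover has connected boundary, so every loop is homotopic into the boundary. We can therefore attach $2$-handles for the new $2$-cells and obtain a compact $5$-manifold $P'\simeq P\cup_\ell C$. The mapping cone of $C\to P'$ is $P\cup_\ell\Cone(C)\simeq X_L$.

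By general position, $C\to P'$ is homotopic to an embedding in the interior. Its regular neighborhood $N$ is acyclic, so $\partial N$ is a homology $4$-sphere. Let $N'$ be a compact contractible manifold with boundary $\partial N$, and put $E=P'-\Int N$. The manifold $E\cup N'$ and the space $P'\cup\Cone(N)\simeq X_L$ are both obtained from $E$ by attaching a contractible complex along $\partial N$. Hence they are homotopy equivalent.
\end{proof}

\section{The obstruction in dimension two}\label{section:obstruction}

\subsection{Towers of covers}
We begin with the algebraic part of the argument. Let $p$ be a prime.

\begin{lemma}\label{lemma:tower}
Let $L$ be a finite $2$-complex, $z$ a $2$-cycle with coefficients in $\F_p$, and $\Delta$ a triangle with $z(\Delta)\ne0$. Let $m>\dim H^1(L;\F_p)$. Let $L_0$ be obtained from $L$ by removing the interiors of $m$ disjoint disks in the interior of $\Delta$, with boundaries $\alpha_1,\dots,\alpha_m$. For each $e\ge0$ there is an integer $k$, depending only on $p$ and $e$, for which the following data cannot exist.
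\begin{enumerate}[\upshape(a)]
\item Pairs of manifolds $(X_k,U_k)\subset\dots\subset(X_0,U_0)$ such that each inclusion induces zero on $H^2(-;\F_p)$.
\item A partition of $U_0$ into open sets $U^1,\dots,U^m$ and a class $\psi\in H^1(U_0;\Z)$.
\item A map $f:L_0\to X_k$ with $f(\alpha_i)\subset U_k\cap U^i$, such that the product of the integers $r_i=\psi(f(\alpha_i))$ is not divisible by $p^{e+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k(0)=1$ and $k(e)=1+p\,k(e-1)$, and suppose that the data exist with $k=k(e)$. Let $\psi_i\in H^1(U_0;\F_p)$ be the reduction of $\psi$ on $U^i$ and zero elsewhere. Its coboundary dies in $H^2(X_1,U_1;\F_p)$. So $\psi_i|_{U_1}$ extends to a class $\phi_i\in H^1(X_1;\F_p)$.

With compatible orientations, the cycle $z$ shows that $\alpha_1+\dots+\alpha_m$ vanishes in $H_1(L_0;\F_p)$. Evaluating $f^*\phi_i$ on this sum gives $p\mid r_i$. This is a contradiction if $e=0$. In general it shows that $f^*\phi_i$ vanishes on every $\alpha_j$, and so extends over $L$. Since $m>\dim H^1(L;\F_p)$, there is a combination $\phi=\sum c_i\phi_i$, with some $c_i\ne0$, such that $f^*\phi=0$.

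Let $X_1'\to X_1$ be the $\Z/p$-cover classified by $\phi$, and let $(X_j',U_j')$ be the preimage of $(X_j,U_j)$ for $j\ge1$. The map $f$ lifts to $X_k'$. If $c_i\ne0$, then the pullback of $\psi$ to the preimage of $U^i\cap U_1$ vanishes mod $p$, so it is $p$ times an integral class. Define $\psi'$ to be such a class on these pieces and to be the pullback of $\psi$ on the others. This replaces $r_i$ by $r_i/p$ whenever $c_i\ne0$.

We have $H^2(X_j',U_j';\F_p)=H^2(X_j,U_j;\F_p[\Z/p])$. The local system $\F_p[\Z/p]$ has a filtration of length $p$ whose quotients are the constant system $\F_p$. By (a), a class which comes from one term of the filtration comes from the next smaller term after one restriction. So any $p$ consecutive restrictions compose to zero. The pairs $(X'_{1+pj},U'_{1+pj})$, for $0\le j\le k(e-1)$, thus give data for $e-1$. The lemma follows by induction.
\end{proof}

\subsection{The choice of a triangle}

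\begin{lemma}\label{lemma:triangle}
Let $z$ be a nonzero $2$-cycle with coefficients in $\F_p$ in a finite simplicial $2$-complex $L$. There are a triangle $\Delta$ with $z(\Delta)\ne0$ and an integral $2$-chain $y$ such that $y(\Delta)=1$, every triangle of $y$ meets $\Delta$, and no edge of $\partial y$ meets $\Delta$.
\end{lemma}

\begin{proof}
Let $L_z$ be the support of $z$, and let $\Gamma$ be the link in $L_z$ of a vertex $x$. Every vertex of $\Gamma$ has valence at least two. Take a longest embedded path $v_0\dots v_l$ in $\Gamma$, and put $v=v_{l-1}$, $w=v_l$ and $\Delta=\{x,v,w\}$. All neighbors of $w$ lie on the path. If a neighbor $u$ of $v$ does not, then $v_0\dots v_{l-1}u$ is also a longest path, so $u$ has a neighbor among $v_0,\dots,v_{l-2}$. Hence all neighbors of $v$ and $w$ in $\Gamma-\{v,w\}$ lie in a single component of that graph.

Form a second graph. Its vertices are the edges of $L_z$ with exactly one endpoint in $\{v,w\}$, oriented away from that endpoint. Its edges are the triangles of $L_z$ which meet $\{v,w\}$. Each such triangle has two sides of the first kind, and they occur in its boundary with opposite signs. So $z$ restricts to a mod $p$ cycle of this graph, and therefore $\Delta$ lies on a circuit. The circuit is an integral $2$-chain $y_1$ with $y_1(\Delta)=1$, whose boundary contains no edge with exactly one endpoint in $\{v,w\}$. Being a cycle, $\partial y_1$ does not contain $vw$ either.

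The part of $\partial y_1$ at $x$ is a join $x*c$, where $c$ is a $0$-chain with coefficient sum zero, supported on neighbors of $v$ and $w$ in $\Gamma-\{v,w\}$. So $c=\partial c'$ for a $1$-chain $c'$ in $\Gamma-\{v,w\}$. Take $y=y_1+x*c'$.
\end{proof}

\subsection{A cube complex in the manifold}
Until the end of the proof of Theorem \ref{theorem:lower}, let $L$, $G$ and $h_s$ be as in its statement, and let $S$ be the vertex set of $L$. Since $H^2(L;\Z)\neq0$, there is a nonzero $2$-cycle $z$ with coefficients in some $\F_p$. Choose $\Delta=\{1,2,3\}$ and $y$ by Lemma \ref{lemma:triangle}, and let $J$ be the full subcomplex on $S-\Delta$. Since $L$ is flag and $2$-dimensional,
\begin{equation}\label{eq:flag}
\text{no vertex of $J$ is adjacent to all three vertices of $\Delta$.}
\end{equation}

Suppose that $G$ acts properly on a contractible manifold $M$ of dimension at most $5$. Passing to the interior and multiplying by a Euclidean space, we may assume that $M$ is a $5$-manifold without boundary.

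Write points of $\R^S$ as $(a,b)$, with $a\in\R^\Delta=\R^3$ and $b\in\R^{S-\Delta}$. Put
\begin{gather*}
\C=\{(a,b): b\ge0,\text{ the support of $(a,b)$ is empty or a simplex of $L$}\},\\
\C^\pm=\C\cap\{\pm a\ge0\},\qquad Y_0=\C^+\cup\C^-,\qquad \E=\Z^3+\C .
\end{gather*}
The unit sphere $D$ of $\C$, in the $\ell^1$-norm, is $L$ with the vertices of $\Delta$ doubled, as in \cite{ADOS}. It contains the octahedral sphere $O\Delta=D\cap\R^3$ and two copies $L^\pm=D\cap\C^\pm$ of $L$, which meet in $J$.

The set $\E$ is a union of unit cubes. For a vertex $v=(a,b)$ of $\E$ put
\[
\gamma(v)=h_1^{a_1}h_2^{a_2}h_3^{a_3}\prod_{s\notin\Delta}h_s^{b_s}\in G .
\]
At the two ends of an edge of $\E$, the values of $\gamma$ differ by right multiplication by some $h_s^{\pm1}$. The same formula maps $\E$ cubically to the universal cover of the Salvetti complex of the right-angled Artin group on $L$. That cover maps equivariantly to $M$, because $M$ is contractible. The composite
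\[
f:\E\to M
\]
is $\Z^3$-equivariant, and there is a compact set $K_0\subset M$ such that $f$ maps each unit cube into $\gamma(v)K_0$ for every vertex $v$ of the cube.

By linear independence, there is a homomorphism $G\to\R^S$ which sends $\gamma(v)$ to $v$. Since the action is proper, it follows that for every compact $K\subset M$ there is a constant $\rho$ such that
\begin{equation}\label{eq:separation}
\gamma(v)K\cap\gamma(v')K\ne\emptyset\quad\Longrightarrow\quad|v-v'|_\infty\le\rho .
\end{equation}
In particular $f$ is proper, and subsets of $\E$ which are far enough apart have disjoint images.

For a subcomplex $Z\subset\E$ and a set $K\subset M$, let $Z\cdot K$ be the union of the sets $\gamma(v)K$ over all vertices $v$ of $Z$. This set is closed if $K$ is compact.

\begin{lemma}\label{lemma:dominate}
For every compact set $K\supset K_0$ there are a compact set $K'\supset K$ and a number $\nu_0$ with the following property. If $\nu\ge \nu_0$ is an integer and $Z\subset\E$ is a union of cubes of the grid $\nu\Z^S$, then the inclusion $Z\cdot K\to Z\cdot K'$ is properly homotopic to $f\circ q$ for some proper map $q:Z\cdot K\to Z$.
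\end{lemma}

\begin{proof}
Take a compactly supported function $M\to[0,1]$ which is positive on $K$. Its translates by the $\gamma(v)$ give a partition of unity $(\lambda_v)$ on $Z\cdot K$. Put $q_0(x)=\sum\lambda_v(x)v\in\R^S$. By \eqref{eq:separation}, there is an integer $\rho>0$, depending only on $K$, such that $|q_0(x)-v|_\infty\le\rho$ whenever $x\in\gamma(v)K$.

Put $\nu_0=4\rho$. Let $u:\R\to\R$ collapse each interval $[j\nu-\rho,j\nu+\rho]$ to $j\nu$ and be linear in between. Applied to every coordinate, $u$ maps the $\rho$-neighborhood of $Z$ into $Z$ and moves points by at most $\rho$. Put $q=u\circ q_0$. If $x\in\gamma(v)K$, then $q(x)$ is joined to $v$ by a path in $Z$ which stays within $2\rho$ of $v$. Namely, go straight from $v$ to $u(v)$ and then follow the image of the segment $[v,q_0(x)]$. Hence $f(q(x))\in\gamma(v)K_1$ for a compact set $K_1\supset K$ depending only on $K$.

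It remains to construct the homotopy. The manifold $M$ is a retract of a Euclidean space in which it is properly embedded. So for each compact $A\subset M$ there is a compact $A'\subset M$, the image of the convex hull of $A$, such that every map to $A$ from a closed subset of a metric space extends to a map from the whole space to $A'$. By \eqref{eq:separation}, the sets $\gamma(v)K$ can be divided into a bounded number of families, each consisting of disjoint sets. Extend the homotopy over $\gamma(v)K\times[0,1]$ for one family at a time. If $\gamma(v)K$ meets $\gamma(v')K$, then $\gamma(v)^{-1}\gamma(v')$ lies in a fixed finite set. So at each stage the part already defined on $\gamma(v)K\times[0,1]$ has image in the $\gamma(v)$-translate of a fixed compact set. At the end, $\gamma(v)K\times[0,1]$ is mapped into $\gamma(v)K'$, where $K'$ depends only on $K$. Such a homotopy is proper.
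\end{proof}

\subsection{An odd linking number}
Let $y^\pm$ be the copies of $y$ in $L^\pm$. They have the same boundary $\beta$, which lies in $J$. The infinite cone $\xi$ on $y^+-y^-$ is a locally finite integral $3$-cycle carried by $Y_0$. Let $\alpha$ be the boundary of the triangle
\[
\{a\in\R^3: a_1+a_2+a_3=0,\ a_i\ge-1\}.
\]
It misses $Y_0$. By \eqref{eq:separation}, the linking number $r\in\Z$ of $f(t\alpha)$ with $f(\xi)$ is defined for all large $t$ and does not depend on $t$.

\begin{lemma}\label{lemma:odd}
The integer $r$ is odd.
\end{lemma}

\begin{proof}
We use coefficients in $\Z/2$. Fix a large $t$. For polyhedral chains $A$ and $B$ in $\C$ of complementary dimensions in $M$, each disjoint from the boundary of the other, write $A\cdot B$ for the intersection number of $f(tA)$ and $f(tB)$. By \eqref{eq:separation}, parts of $A$ and $B$ at positive distance from each other contribute nothing. Only finitely many such conditions on $t$ arise below.

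\textbf{Step 1.} We show that $\Cone(\beta)\cdot\Cone(O\Delta)=1$. These cones meet only at the origin, so it does not matter where they are truncated.

Let $\Theta$ be the join of the three sets $\{i^+,i^-,i'\}$, for $i\in\Delta$. Let $\Theta_0$ be $\Theta$ with the open triangle $\tau=1'2'3'$ removed. Write $y=\sum_{\emptyset\ne I\subset\Delta}I*y_I$, where the $y_I$ are augmented chains in $J$. Then $y_\Delta$ is the empty simplex, and
\[
\partial y_I=\sum_{i\in\Delta-I}y_{I\cup i},\qquad \beta=\sum_{i\in\Delta}y_{\{i\}} .
\]
A simplex of $\Theta_0$ has the form $\sigma*I'$, where $I\subsetneq\Delta$ and $\sigma$ is a simplex of $O\Delta$ lying over $\Delta-I$. Either factor may be empty. The formula
\[
\varphi(\sigma*I')=\sigma*y_{\Delta-I}
\]
defines an augmented chain map from $\Theta_0$ to $D$, with $\varphi(\partial\tau)=\beta$. Disjoint simplices have images with disjoint supports. Indeed, if $I_1\cap I_2=\emptyset$, then a common vertex of $y_{\Delta-I_1}$ and $y_{\Delta-I_2}$ would contradict \eqref{eq:flag}.

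The \emph{deleted join} of a complex is the union of the joins of ordered pairs of disjoint, possibly empty, simplices. It has a free involution. By the previous paragraph, $\varphi$ induces an equivariant augmented chain map from the deleted join of $\Theta_0$ to that of $D$. A point of the latter is a pair $(u,u')\in\C\times\C$ with $|u|_1+|u'|_1=|u-u'|_1=1$. Sending it to $(f(tu),f(tu'))$ gives an equivariant map to the complement $F$ of the diagonal in $M\times M$. By the Thom isomorphism, $F$ has the homology of $S^4$.

The deleted join of $\Theta$ is the join of three hexagons, hence $S^5$. That of $\Theta_0$ is obtained by removing the interiors of two disjoint $5$-balls, the stars of the two copies of $\tau$. So it has the homology of $S^4$, with $H_4$ generated by $\partial\tau*O\Delta$. The image of this generator in $H_4(F)\cong H_5(M\times M,F)\cong\Z/2$ is $\Cone(\beta)\cdot\Cone(O\Delta)$.

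This image is nonzero by the Borsuk--Ulam argument. Denote the involutions by $\iota$. In the deleted join of $\Theta_0$ there are chains $c_0,\dots,c_4$, with $c_0$ a point and $\partial c_j=(1+\iota)c_{j-1}$. If the map on $H_4$ were zero, their images would extend to an infinite sequence of such chains in $F$. Then all powers of the first Stiefel--Whitney class of $F\to F/\iota$ would be nonzero, which is impossible for a finite-dimensional manifold.

\textbf{Step 2.} Let $A$ be the $3$-simplex $\{a\in\R^3:a_1+a_2+a_3\le1,\ a_i\ge-1\}$, and let $B$ be the cone on $y^+$ truncated at radius $3$. Their boundaries are disjoint, so $\partial A\cdot B=A\cdot\partial B$. The simplex $A$ meets $\partial B$ only at the origin, and near the origin these chains agree with $\Cone(O\Delta)$ and $\Cone(\beta)$. So $A\cdot\partial B=1$ by Step 1.

Let $A_0$ be the face $a_1+a_2+a_3=1$ of $A$. The other faces miss $\C^+$, and $A_0$ misses $\xi-B$. Thus $A_0\cdot\xi=\partial A\cdot B=1$. Finally, the other faces contain an annulus from $\partial A_0$ to $\alpha$ which misses $Y_0$. So $r\equiv A_0\cdot\xi=1\pmod 2$.
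\end{proof}

\subsection{Proof of Theorem \ref{theorem:lower}}
Fix $m>\dim H^1(L;\F_p)$. Since $r\ne0$, there is an $e$ such that $p^{e+1}$ does not divide $r^m$. Let $k$ be given by Lemma \ref{lemma:tower}. We construct the data which that lemma forbids.

\textbf{The configuration.} Let $\Lambda=(2m+1)L^+\subset\C$, a copy of $L$. For $1\le i\le m$ put
\[
g_i=(i,\,i,\,2m+1-2i)\in\Z^3,\qquad Y_i=g_i+Y_0,\qquad Y=Y_1\cup\dots\cup Y_m .
\]
The points $g_i$ lie in the interior of the triangle $\Delta$ of $\Lambda$, and any two of them differ in all three coordinates.

The part of $Y_i$ with $b=0$ consists of the two orthants $g_i\pm[0,\infty)^3$. They meet the plane $a_1+a_2+a_3=2m+1$ only at $g_i$. If $(a,b)\in Y_i$ and $b\ne0$, then by \eqref{eq:flag} some $l\in\Delta$ does not span a simplex with the support of $b$. For every such $l$, the coordinate $a_l$ equals that of $g_i$, which is positive. So $(a,b)$ lies neither in $\C$ nor in any other $Y_j$. It follows that
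\[
\Lambda\cap Y=\{g_1,\dots,g_m\},
\]
and that $g_i$ has $\ell^\infty$-distance at least $1$ from $Y_j$ for $j\ne i$.

For $0<\delta<1/2$, let $Y(\delta)$ be $Y$ with the open $\ell^\infty$-balls of radius $\delta$ about the $g_i$ removed. Put
\[
Q(\delta)=\bigcup_{i=1}^m\bigl(g_i+\{u\in\C:|u|_\infty\le\delta\}\bigr).
\]
Then $Y\subset Y(\delta)\cup Q(\delta)$, and $Q(\delta)$ is a disjoint union of $m$ contractible sets.

\begin{claim}\label{claim:acyclic}
$H^*_c(Y(\delta);\F_p)=0$.
\end{claim}
\begin{proof}
The closed subset $Y(\delta)\cap\{b=0\}$ is the disjoint union of the truncated positive orthants and the truncated negative orthants. Each of these two unions is mapped into itself by translation in one of the directions $\pm(1,1,1)$, and this translation contracts its one-point compactification. The open subset $Y(\delta)\cap\{b\ne0\}$ is the disjoint union of its intersections with the $Y_i$. In polar coordinates about $g_i$, each of these is a product with $[\delta,\infty)$. So both subsets have vanishing compactly supported cohomology, and the claim follows from the long exact sequence.
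\end{proof}

Put $\varepsilon=1/(4k+4)$ and $\delta_j=(2k+1-j)\varepsilon$ for $0\le j\le2k$. The sets $Y$, $Y(\delta_j)$ and $Q(\delta_j)$ are unions of cubes of the grid $\varepsilon\Z^S$. The circles $\alpha_i=g_i+\frac\varepsilon2\alpha$ lie in $Q(\delta_{2k})$ and bound disjoint disks in the interior of the triangle $\Delta$ of $\Lambda$. Let $L_0$ be the complement in $\Lambda$ of the interiors of these disks. It has positive distance from $Y$.

\textbf{The tower.} Choose compact sets $K_0\subset K_1\subset\dots\subset K_{4k+1}$ with $K_j'\subset\Int K_{j+1}$, in the notation of Lemma \ref{lemma:dominate}. Then let $t$ be a sufficiently large multiple of $4k+4$. The dilates by $t$ of all the sets above lie in $\E$. For $0\le j\le2k$ define
\[
C_j=tY\cdot K_j,\qquad N_j=tQ(\delta_j)\cdot\Int K_{4k+1-j},\qquad F_j=C_j-N_j .
\]
The sets $C_j$ and $F_j$ are closed and increase with $j$. The sets $N_j$ are open and decrease. In the next two paragraphs the coefficients are in $\F_p$ and $j<2k$.

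We have inclusions
\[
F_j\subset tY(\delta_j)\cdot K_j\subset tY(\delta_j)\cdot K_j'\subset F_{j+1}.
\]
The first holds because $K_j\subset\Int K_{4k+1-j}$. The last holds by \eqref{eq:separation}, because $Y(\delta_j)$ and $Q(\delta_{j+1})$ are at positive distance. By Lemma \ref{lemma:dominate} and Claim \ref{claim:acyclic}, the inclusion $F_j\to F_{j+1}$ induces zero on compactly supported \v Cech cohomology. For closed $F\subset M$, Alexander duality gives a natural isomorphism $H_2(M-F)\cong\check H^2_c(F)$. Hence $H^2(M-F_j)\to H^2(M-F_{j+1})$ is zero.

Similarly,
\[
N_{j+1}\subset tQ(\delta_{j+1})\cdot K_{4k-j}\subset tQ(\delta_{j+1})\cdot K'_{4k-j}\subset N_j,
\]
so $H^1(N_j)\to H^1(N_{j+1})$ is zero by Lemma \ref{lemma:dominate}. By the exact sequences
\[
H^1(N_j)\to H^2(M-F_j,N_j)\to H^2(M-F_j),
\]
any two consecutive restriction maps between the middle groups compose to zero. Since $M-F_j$ is the union of the open sets $M-C_j$ and $N_j$, excision identifies the middle group with $H^2(M-C_j,N_j-C_j)$. So the pairs
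\[
(X_j,U_j)=(M-C_{2j},\,N_{2j}-C_{2j}),\qquad 0\le j\le k,
\]
satisfy condition (a) of Lemma \ref{lemma:tower}.

By \eqref{eq:separation}, the $m$ components of $Q(\delta_0)$ give a partition of $U_0$ into open sets $U^1,\dots,U^m$. The locally finite cycle $f(tg_i+\xi)$ lies in $C_0$. Define $\psi$ on $U^i$ to be the linking number with this cycle. This gives (b).

By \eqref{eq:separation} again, $x\mapsto f(tx)$ maps $L_0$ into $X_k$ and $\alpha_i$ into $U_k\cap U^i$. The $\Z^3$-equivariance of $f$ shows that $\psi$ takes the value $\pm r$ on the image of each $\alpha_i$. This gives (c), and contradicts Lemma \ref{lemma:tower}. Hence $\actdim(G)\ge6$. \qed

\subsection{Proofs of the remaining statements}\mbox{}

\textbf{Proof of Theorem \ref{theorem:main}.} Statement (1) was proved in Section \ref{section:construction}. For $n\ne2$, statement (2) is the Main Theorem of \cite{DH}: if $H_n(L;\Z/2)\ne0$, then $\actdim(A_L)\ge2n+2$.

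For $n=2$ we use the following results from \cite[Sections 1 and 2]{DH}. The nerve $L$ has a flag subdivision $L_\oslash$ whose vertices are the simplices $\sigma$ with $W_\sigma$ irreducible. Let $h_\sigma$ be the square of the Garside element of $A_\sigma$. These elements lie in the pure Artin group $G=\ker(A_L\to W)$, they commute along the edges of $L_\oslash$, and their images in the free abelian group $H_1(G;\Z)$ are linearly independent. If $H^2(L;\Z)\ne0$, then Theorem \ref{theorem:lower} gives $\actdim(A_L)\ge\actdim(G)\ge6$.

If $X_L$ is aspherical, then $A_L$ acts properly on the contractible universal cover of any manifold homotopy equivalent to $X_L$. There is always such a manifold of dimension $2n+2$, and by (1) there is one of dimension $2n+1$ when $(*)$ holds. \qed

\medskip
\textbf{Proof of Corollary \ref{cor:flag}.} Since $L$ is flag, $A_L$ satisfies the $K(\pi,1)$-Conjecture \cite{CD1}. Apply Theorem \ref{theorem:main}. \qed

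\medskip
\textbf{Proof of Corollary \ref{cor:OL}.} If a $2$-complex PL embeds in $S^4$, then it is a subcomplex of a triangulation of $S^4$ \cite[Section 2]{AN}. If $OL$ is such a subcomplex, then the right-angled Artin group on $L$ has action dimension at most $5$ \cite[Section 1]{ADOS}. This contradicts Theorem \ref{theorem:lower}, applied to the standard generators. \qed

\end{document}
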